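\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cart}{\mathbb{Z}\,\square\,\mathbb{Z}}
\newcommand{\strong}{\mathbb{Z}\boxtimes\mathbb{Z}}

\begin{document}

\title{A short proof that 3/2 firefighters are not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the firefighter problem a fire advances through a graph by one edge per
round, while a few vertices per round may be shielded from it. Feldheim and
Hod proved that in the square grid, a supply of $(3t+1)/2$ firefighters in
the first $t$ rounds cannot stop even a fire that starts at one vertex.

We derive their theorem from a single counting inequality, which shows that
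the fire gains both height and width in every round. The same inequality gives
the best possible additive constant: $(3t+3)/2$ firefighters are not enough,
and $(3t+4)/2$ are.
\end{abstract}

\section{Introduction}

Hartnell's firefighter problem~\cite{Hartnell95} is played on a graph in
which finitely many vertices are initially burning. Round $t=1,2,\ldots$ has
two steps. First, at most $f(t)$ firefighters are placed on vertices that are
not burning, and these vertices stay protected forever. Then every unprotected
neighbor of a burning vertex catches fire, and burns forever. The fire is
\emph{controlled} if from some round on no new vertex catches fire. We write
$f^{*}(t)=f(1)+\cdots+f(t)$.

Our main concern is the Cartesian grid $\cart$, where two points of
$\mathbb{Z}^{2}$ are adjacent if their $\ell_{1}$ distance is $1$. We also
consider the strong grid $\strong$, defined in the same way by the
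$\ell_{\infty}$ distance.

\subsection{Previous results}

Wang and Moeller~\cite{WM02} showed that a single-source fire in $\cart$ can
be controlled by two firefighters per round, but not by one.
Fogarty~\cite{Fogarty03} showed that two suffice for every finite source.
Messinger~\cite{Messinger08} and Ng and Raff~\cite{NR08} found successful
strategies whose average number of firefighters per round is arbitrarily close
to $3/2$. The matching lower bound, conjectured in~\cite{NR08}, is the main
theorem of Feldheim and Hod~\cite{FH13}.

\begin{thm}[Feldheim and Hod]\label{thm:main}
Suppose that $f^{*}(t)\le(3t+1)/2$ for all $t\ge1$. Then a single-source fire
in $\cart$ cannot be controlled.
\end{thm}

Their proof encloses the fire in a rectangle with diagonal sides, and shows
that at least three of the four sides advance in every round. To this end each
side gets its own potential and its own account of firefighters, with corner
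points shared fractionally. One argument then excludes two adjacent stalled
sides. Another, which splits into cases by the shape of the rectangle,
excludes two opposite ones.

\subsection{Our results}

We give a simpler proof of Theorem~\ref{thm:main}. From~\cite{FH13} we keep
the rectangle, and the idea of comparing the number of burning points on a
side with its length. The expansion of these points from one line to the next
(Claim~\ref{clm:expand}) goes back to Fogarty's Hall-type
argument~\cite{Fogarty03}; see also~\cite{DH07}.

What is new is the invariant and the quantity that is counted. We only
maintain that the height and the width of the rectangle both grow. We count
the newly burning points on two opposite sides together with those on
\emph{just one} of the other two, whichever is better at the moment. When the
two opposite sides stall, all the counted points have to fit on a single side,
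and there are too many of them. The proof therefore needs one integer
potential and one lemma, and has no cases to separate.

The weaker invariant also survives against more firefighters. Three of them in
the first round can stall two sides, so the invariant of~\cite{FH13} can fail
under the hypothesis of the next theorem. For our proof a parity remark is the
only addition.

\begin{thm}\label{thm:sharp}
A single-source fire in $\cart$ cannot be controlled if
$f^{*}(t)\le(3t+3)/2$ for all $t\ge1$. It can be controlled if
$f^{*}(t)=\lfloor(3t+4)/2\rfloor$ for all $t\ge1$.
\end{thm}

The argument applies directly to the strong grid as well, where the bound
in~\cite{FH13} is $3t+1$.

\begin{thm}\label{thm:strong}
A single-source fire in $\strong$ cannot be controlled if $f^{*}(t)\le3t+2$
for all $t\ge1$.
\end{thm}

\subsection{Related work}

Deutch, Feldheim and Hod~\cite{DFH21} extended the four-front method to grids
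with several layers. Messinger and Yarnell~\cite[Theorem~9]{MY21} gave a short
argument for $f\equiv3$ in the strong grid. It does not treat $\cart$, and it
starts by discarding the firefighters that end up inside the burnt region,
although these may have served to delay the fire. Such delaying barriers are
also the obstacle in Bressan's Euclidean version of the problem, where the
critical rate is still unknown; see Bressan and Talamini~\cite{BT26}. We
assume nothing about where the firefighters are placed.

\bigskip

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main} and
uses no outside results. Sections~\ref{sec:sharp} and~\ref{sec:strong} make
the small adjustments that yield Theorems~\ref{thm:sharp}
and~\ref{thm:strong}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Time-line}

Consider an arbitrary strategy. Let $B(t)$ be the set of points burning at the
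end of round $t$, where $B(0)=\{(0,0)\}$. A firefighter is \emph{hit} in round
$t$ if this is the first round at whose start its point has a burning
neighbor. It must have been placed by round $t$, since otherwise the point
would have caught fire. Hence, if $k(t)$ is the number of firefighters hit in
round $t$, then
\begin{equation}\label{eq:budget}
k(1)+\cdots+k(t)\le f^{*}(t).
\end{equation}

\subsection{Definitions and a simple claim}

\paragraph{Rows and columns.}
We turn the grid diagonally by the map $(x,y)\mapsto(x+y,x-y)$. From now on
the points are the integer pairs with even sum, and the four neighbors of
$(x,y)$ are $(x\pm1,y\pm1)$. \emph{Rows} and \emph{columns} are the horizontal
and vertical lines at integer coordinates in this picture. Note that a column
has a point only in every second row.

\begin{claim}\label{clm:expand}
Any $m\ge1$ points in a row have at least $m+1$ neighbors in each of the two
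adjacent rows. The same holds for columns.
\end{claim}

\begin{proof}
Take the left neighbor of each point, and the right neighbor of the rightmost
one.
\end{proof}

\paragraph{Height and width.}
Let $R(t)$ be the smallest axis-parallel rectangle containing $B(t)$. Its
\emph{height} $h(t)$ and \emph{width} $w(t)$ are the numbers of rows and
columns that it meets, so $h(0)=w(0)=1$. In each round, every side of the
rectangle either stays in place or moves out by one. We say that a point is
\emph{east of} a rectangle if its $x$-coordinate exceeds all those in the
rectangle, and similarly for the other directions. A point can thus be both
east and north of it.

\paragraph{Fronts and potential.}
For $t\ge1$ define the \emph{fronts}
\begin{align*}
V(t)&=\{p\in B(t): p\text{ is north or south of }R(t-1)\},\\
E(t)&=\{p\in B(t): p\text{ is east of }R(t-1)\},\\
W(t)&=\{p\in B(t): p\text{ is west of }R(t-1)\}.
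\end{align*}
The sets $E(t)$ and $W(t)$ lie on the eastern and western sides of $R(t)$. The
set $V(t)$ lies on the two horizontal sides, and meets exactly $h(t)-h(t-1)$
of them. The \emph{potential} is
\[
\phi(t)=\max\bigl\{|V(t)\cup E(t)|,\ |V(t)\cup W(t)|\bigr\}.
\]
All four neighbors of the source are north or south of it, so
$\phi(1)=4-k(1)$.

\subsection{Bounding the potential}

As long as the width grows, the potential gains one for each round and one for
each new row, and loses at most one for each firefighter.

\begin{lem}\label{lem:step}
If $t\ge1$ and $w(t)>w(t-1)$, then
\[
\phi(t+1)\ge\phi(t)+1+h(t)-h(t-1)-k(t+1).
\]
\end{lem}

\begin{proof}
Write $R,V,E,W$ for the sets at time $t$. Since the width grew, $E$ and $W$
are not both empty, and the maximum defining $\phi(t)$ is attained by a
nonempty one. By symmetry, assume that $E\ne\varnothing$ and
$\phi(t)=|V\cup E|$.

Let $V'$ consist of the neighbors of $V$ that are north or south of $R$, and
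let $E'$ consist of the neighbors of $E$ that are east of $R$.
Claim~\ref{clm:expand} gives
\begin{equation}\label{eq:expand}
|V'|\ge|V|+h(t)-h(t-1),\qquad|E'|\ge|E|+1.
\end{equation}
A point of $V'\cap E'$ lies diagonally outside a corner of $R$. This corner is
its only neighbor in $R$, and therefore belongs to $V\cap E$. Different points
give different corners, as $R$ has at least two rows when $V\neq\varnothing$.
Thus $|V'\cap E'|\le|V\cap E|$, and by~\eqref{eq:expand},
\[
|V'\cup E'|\ge\phi(t)+1+h(t)-h(t-1).
\]

Every point of $V'\cup E'$ has a neighbor in $B(t)$. It has none in $B(t-1)$,
being two rows or two columns beyond $R(t-1)$. So in round $t+1$ it either
holds a firefighter that is hit, or catches fire and joins
$V(t+1)\cup E(t+1)$. Hence $|V'\cup E'|\le k(t+1)+\phi(t+1)$.
\end{proof}

The rectangle of a controlled fire eventually stops growing, so
Theorem~\ref{thm:main} follows from the next proposition.

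\begin{prop}\label{prop:stall}
If $T$ is the first round in which the height or the width fails to increase,
then $f^{*}(T)\ge(3T+3)/2$.
\end{prop}

\begin{proof}
Exchanging the axes if necessary, assume that the height fails to increase,
and let $H=h(T)=h(T-1)$. The height increased in all earlier rounds, so
$H\ge T$. The width did too, so we may sum Lemma~\ref{lem:step} over
$1\le t\le T-1$. Together with $\phi(1)=4-k(1)$ and~\eqref{eq:budget}, this
gives
\begin{equation}\label{eq:sum}
\phi(T)+f^{*}(T)\ge4+(T-1)+(H-1)=T+H+2.
\end{equation}
But $V(T)$ is empty, so $\phi(T)$ counts points of a single column within $H$
consecutive rows. Therefore $\phi(T)\le(H+1)/2$, and
\[
f^{*}(T)\ge T+\frac{H+3}{2}\ge\frac{3T+3}{2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\paragraph{Lower bound.}
Suppose that the fire is controlled, and let $T$ and $H$ be as in the proof of
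Proposition~\ref{prop:stall}. A point that catches fire in round $t\ge1$ has a
neighbor that caught fire in round $t-1$, where the source counts as round
$0$. By induction, its $y$-coordinate has the parity of $t$.

The top or the bottom row of $R(T)$ was first reached in round $T-1$, so no
point of that row catches fire in round $T$. The points counted by $\phi(T)$
thus lie within $H-1$ consecutive rows, whence $\phi(T)\le H/2$.
Now~\eqref{eq:sum} gives $f^{*}(T)\ge T+H/2+2\ge(3T+4)/2$.

\paragraph{Upper bound.}
If $f^{*}(t)=\lfloor(3t+4)/2\rfloor$ then $f$ begins with $3,2,1,2$. The
following strategy, written in the coordinates of Section~\ref{sec:main},
controls a fire that starts at $(0,0)$.

\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Round & Points protected & Point that catches fire\\
\hline\hline
$1$ & $(-1,-1),\ (-1,1),\ (1,-1)$ & $(1,1)$\\
\hline
$2$ & $(0,2),\ (2,2)$ & $(2,0)$\\
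\hline
$3$ & $(3,-1)$ & $(3,1)$\\
\hline
$4$ & $(4,0),\ (4,2)$ & none\\
\hline
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

Apply the definitions of Section~\ref{sec:main} to $\strong$, without turning
the grid. Seven neighbors of the source are north, south or east of it, so
$\phi(1)\ge7-k(1)$. Any $m\ge1$ points of a row or a column have at least
$m+2$ neighbors in the next one: the $m$ points facing them, and one more at
each end. Both gains in~\eqref{eq:expand} are therefore doubled. The rest of
the proof of Lemma~\ref{lem:step} is unchanged, and shows that if
$w(t)>w(t-1)$ then
\[
\phi(t+1)\ge\phi(t)+2+2\bigl(h(t)-h(t-1)\bigr)-k(t+1).
\]

Suppose that the fire is controlled, and define $T$ and $H\ge T$ as in
Proposition~\ref{prop:stall} and its proof. Summing over $1\le t\le T-1$ gives
$\phi(T)+f^{*}(T)\ge7+2(T-1)+2(H-1)$. Again $\phi(T)$ counts points of a
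single column within $H$ rows, so $\phi(T)\le H$. Hence
$f^{*}(T)\ge2T+H+3\ge3T+3$, contrary to the hypothesis.

\end{document}
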